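# The Homotopy Type of Spaces of Closed Curves on the 2-Sphere with Geodesic Curvature in a Prescribed Interval

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal L_{\kappa_1}^{\kappa_2}$ be the space of closed curves on $\mathbf S^2$ with geodesic curvature in $(\kappa_1,\kappa_2)$, and let $\rho=\operatorname{arccot}\kappa_1-\operatorname{arccot}\kappa_2$. Zühlke showed that it has $n=\lfloor\pi/\rho\rfloor+1$ components $\mathcal L_1,\dots,\mathcal L_n$, the first $n-2$ of which are homotopy equivalent to $\mathbf{SO}_3$. We determine the other two. For $\rho<\pi$ and $i=n-1,n$,
$$\mathcal L_i\simeq \mathbf{SO}_3\times\big(\Omega\mathbf S^3\vee \mathbf S^{d_i}\vee \mathbf S^{d_{i+2}}\vee \mathbf S^{d_{i+4}}\vee\cdots\big),\qquad d_k=2\Big\lceil\frac{k\rho}{\pi-\rho}\Big\rceil-2 .$$
Consequently the homotopy type of $\mathcal L_{\kappa_1}^{\kappa_2}$ determines $\rho$. This proves two conjectures of Saldanha and Zühlke.

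## 0. Introduction

### History of the problem

For $-\infty\le\kappa_1<\kappa_2\le+\infty$, write $\mathcal L_{\kappa_1}^{\kappa_2}$ for the space of closed regular $C^r$ curves on $\mathbf S^2$ ($r\geq2$) with geodesic curvature in $(\kappa_1,\kappa_2)$. Put
$$\rho=\operatorname{arccot}\kappa_1-\operatorname{arccot}\kappa_2\in(0,\pi].$$
When $\rho=\pi$ there is no constraint, and Smale's theorem [12] gives two components, each homotopy equivalent to $\mathbf{SO}_3\times\Omega\mathbf S^3$. For curves of positive curvature, where $\rho=\pi/2$, Little [4] found three components. Saldanha [6] computed their homotopy types.

The general case was taken up in Zühlke's thesis [14], most of which appeared in his paper with Saldanha [8]. There it is proved that the topology depends only on $\rho$, and that there are $n=\lfloor\pi/\rho\rfloor+1$ components $\mathcal L_1,\dots,\mathcal L_n$. The component $\mathcal L_i$ contains circles traversed $i$ times, and $\mathcal L_i\simeq\mathbf{SO}_3$ for $i\le n-2$. The thesis also shows that the inclusion into the space of all immersions is not a homotopy equivalence when $\rho\le2\pi/3$.

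Two conjectures are stated in the introduction of [8]. The first is that different values of $\rho$ give different homotopy types. The second is that $\mathcal L_{n-1}$ and $\mathcal L_n$ are products of $\mathbf{SO}_3$ with a wedge of $\Omega\mathbf S^3$ and even-dimensional spheres, whose dimensions were left unspecified. Zhou [13] later constructed additional homology classes for certain spaces of non-closed curves, and the analogous problem on flat surfaces was solved in [9]. To our knowledge, $\mathcal L_{n-1}$ and $\mathcal L_n$ had been identified only for $\rho=\pi/2$ and $\rho=\pi$.

### Overview of this work

For $\rho<\pi$ and $k\ge1$, set
$$j_k=\Big\lceil\frac{k\rho}{\pi-\rho}\Big\rceil,\qquad d_k=2j_k-2 .$$
Note that $d_k=0$ exactly when $k\le n-2$.

**(0.1) Theorem.** *Let $\rho<\pi$ and $i\in\{n-1,n\}$. Then*
$$\mathcal L_i\simeq \mathbf{SO}_3\times\big(\Omega\mathbf S^3\vee \mathbf S^{d_i}\vee \mathbf S^{d_{i+2}}\vee \mathbf S^{d_{i+4}}\vee\cdots\big).$$

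For $\rho=\pi/2$ we get $d_k=2k-2$, in agreement with [6]. The formula for the number of components becomes the case $i=0$ of the following.

**(0.2) Corollary.** *For all $\rho\in(0,\pi]$ and $i\ge0$, the Betti number of $\mathcal L_{\kappa_1}^{\kappa_2}$ in degree $2i$ is*
$$1+\Big\lfloor\frac{(i+1)\pi}{\rho}\Big\rfloor-\Big\lfloor\frac{i\pi}{\rho}\Big\rfloor .$$
*Two such spaces are homotopy equivalent if and only if they have the same $\rho$. In particular, the inclusion into the space of all immersions is a homotopy equivalence only for $\rho=\pi$.*

The method is to study all curves, closed or not, together with a unit vector $b$ fixed by the final frame. Seen from the moving frame, $b$ traces a closed loop on the sphere. If this loop meets one of two fixed arcs, the curvature constraint imposes no further topology. Otherwise the loop is the graph of an arbitrary 1-Lipschitz function on a flat cylinder. This makes the homology of the space of such pairs computable. That space is a double cover of a contractible space blown up along the closed curves, and this relation can be inverted.

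Several ingredients have precedents. Adding loops and grafting come from [6], [7] and [14]. Lemma (2.2) is a version of the localization theorem of Mostovoy and Sadykov [5]. Detecting homology by closed sets of finite codimension follows [6], and spheres arising from counts of alternations occur in [9] and [13]. The inversion in §6 is analogous to that of Radon transforms of constructible functions [11]. We also use a theorem of Adamaszek and Adams [1] on arcs in a circle.

### Outline of the sections

In §1 we set up the spaces of paths, and in §2 we split off the homology of $\Omega\mathbf{SO}_3$. The flat cylinder is introduced in §3. In §4 we treat the pairs whose loops leave it, and in §5 those whose loops stay in it. The homology is computed in §6, and §7 proves simple connectivity. The main results are deduced in §8.

## 1. Spaces of Paths

Fix $\rho<\pi$. Homology has integer coefficients. The *frame* of a curve is the matrix whose columns are its position, unit tangent and unit normal. Let $\mathcal L(I)$ be the space of regular $C^2$ curves with initial and final frames $I$ and with curvature in $(-\tan\frac\rho2,\tan\frac\rho2)$. Let $\sigma_k\in\mathcal L(I)$ be the great circle traversed $k$ times. We use the following results of [14] and [8].

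**(1.1) Theorem.** *There is a homotopy equivalence $\mathcal L_{\kappa_1}^{\kappa_2}\simeq\mathbf{SO}_3\times\mathcal L(I)$, under which $\mathcal L_i$ corresponds to the component of $\sigma_i$. These spaces have the homotopy type of CW complexes. The components of $\mathcal L(I)$ are those of $\sigma_1,\dots,\sigma_n$, and the first $n-2$ are contractible. For $k\ge n-1$, the curves $\sigma_k$ and $\sigma_{k+2}$ lie in the same component.*

### Controls

A *control* is an integrable map $\xi\colon[0,T]\to\mathbf R^3$. It determines a *path* $\Phi\colon[0,T]\to\mathbf{SO}_3$ by
$$\Phi(0)=I,\qquad \dot\Phi v=\Phi(\xi\times v)\quad(v\in\mathbf R^3).$$
We usually denote a path by $\gamma$, and write $E(\gamma)=E(\xi)=\Phi(T)$. Concatenation of controls is written $*$, so that $E(\gamma*\gamma')=E(\gamma)E(\gamma')$. The frame of a unit speed curve of curvature $\kappa$ has control $(\kappa,0,1)$.

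All our controls have $\xi_3>0$. We identify reparametrizations and normalize so that $\xi_3=1$; then $T$ is called the *length*. The topology is that of convergence of lengths and uniform convergence of paths. For controls with values in a compact convex set and bounded length, this is weak convergence of controls, and the space is compact. Normalization is continuous for weak $L^1$ convergence of controls in the cone over such a set, because the primitives $\int_0^t\xi$ then converge uniformly.

Put $\ell=\frac\rho4\cos\frac\rho2$ and
$$D_\alpha=\{(\kappa,0,1):|\kappa|\le\tan\tfrac\alpha2\}.$$
For $\rho-\ell<\alpha<\rho$, let $\mathcal P_\alpha$ consist of the paths with control in $D_\alpha$ and length at least $\ell+\rho-\alpha$. Each $\mathcal P_\alpha$ is contractible, by linear deformation of the length and of the rescaled control. Let
$$\mathcal P=\bigcup_\alpha\mathcal P_\alpha,\qquad \mathcal C=\{\gamma\in\mathcal P:E(\gamma)=I\},\qquad \mathcal C_\alpha=\mathcal C\cap\mathcal P_\alpha .$$
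Unions over $\alpha$ carry the direct limit topology, so every compact family lies in one term.

A path of length at most $2\ell$ moves unit vectors through a distance at most $\rho/2$. Its tangent therefore stays in an open hemisphere, and the curve cannot be closed. So the bound on the length excludes no closed curve. We write $\mathcal C=\mathcal C^+\sqcup\mathcal C^-$ according to whether the lift of $\Phi$ to $\mathbf S^3$ ends at $1$ or at $-1$.

**(1.2) Lemma.** *Let $B$ be a compact convex subset of the half-plane $\{\xi_2=0,\ \xi_3>0\}$. For each control $\xi\colon[0,\ell]\to B$ and each $g\in\mathbf{SO}_3$ near $I$, there is a continuous $\zeta\colon[0,\ell]\to e_2^\perp$, zero at both ends, with*
$$E(\xi+\zeta)=E(\xi)g,\qquad \sup|\zeta|\le C|g-I| .$$
*The constant $C$ and the neighborhood of $I$ depend only on $B$. In the uniform norm, $\zeta$ depends continuously on $(\xi,g)$.*

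*Proof.* Let $\Pi$ be the orthogonal projection onto $e_2^\perp$. For $p\in\mathbf R^3$ put $\zeta_p=t(\ell-t)\,\Pi\Phi(t)^{-1}p$. With $\mathbf t=\Phi e_2$, the derivative of $p\mapsto E(\xi+\zeta_p)E(\xi)^{-1}$ at $0$ is
$$\int_0^\ell t(\ell-t)\,(I-\mathbf t\mathbf t^{\mathsf T})\,dt .$$
It is positive definite, since $\langle\dot{\mathbf t},\Phi e_1\rangle=-\xi_3\neq0$ shows that $\mathbf t$ is not constant. By compactness its inverse is uniformly bounded. The second derivatives in $p$ are uniformly bounded as well. The inverse function theorem with parameters gives the result. ∎

Take $B$ to be a neighborhood of $D_\rho$ in the half-plane. Applying (1.2) to the last stretch of length $\ell$ of a path $\gamma$ defines a path $\gamma^g$ with
$$E(\gamma^g)=E(\gamma)g,\qquad\gamma^I=\gamma .$$
If $\alpha<\alpha'$ and $g$ is near enough to $I$, this operation maps $\mathcal P_\alpha$ into $\mathcal P_{\alpha'}$. It commutes with prefixing a path.

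**(1.3) Lemma.** *The spaces $\mathcal L(I)$ and $\mathcal C$ are weakly homotopy equivalent.*

*Proof.* We may restrict $\mathcal L(I)$ to curves of constant speed. Its compact families are then compact families in $\mathcal C$. Given any compact family in $\mathcal C$, replace $\kappa(t)$ by its average over $[(1-\nu)t,(1-\nu)t+\nu T]$, and restore $E=I$ by the operation above. For small $\nu\ge0$ this is a homotopy in $\mathcal C$. For $\nu>0$ it gives a continuous family in $\mathcal L(I)$. On a compact subfamily already continuous in $\mathcal L(I)$, the whole homotopy is continuous in $\mathcal L(I)$. Hence we get isomorphisms of all homotopy groups. ∎

### Thickening

Given $\alpha$ and $\varepsilon>0$, let $\hat D$ be the closed $\varepsilon$-neighborhood of $D_\alpha$ in the plane $\xi_3=1$. Define $\hat{\mathcal P}\supset\mathcal P_\alpha$ and $\hat{\mathcal C}\supset\mathcal C_\alpha$ by allowing controls in $\hat D$, with the same bound on the length.

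**(1.4) Lemma.** *Let $\alpha<\alpha'<\rho$. For small $\varepsilon$ there is a map $r\colon\hat{\mathcal P}\to\mathcal P_{\alpha'}$ which preserves $E$ and is the inclusion on $\mathcal P_\alpha$. Up to reparametrization, it moves paths uniformly by $O(\varepsilon)$.*

*Proof.* On an interval of length $\ell$, replace $\xi$ by $\Pi\xi+\zeta$, where $\zeta$ is given by (1.2) for $g=E(\Pi\xi)^{-1}E(\xi)$. This keeps the path at the ends of the interval and changes the control by $O(\varepsilon)$. It does nothing if $\xi_2=0$ on the interval.

Apply this operation successively on $[\min(i\ell,T)-\ell,\ \min(i\ell,T)]$ for $i=1,2,\dots$, and then normalize. Each step is continuous, locally only finitely many steps are nontrivial, and each instant is affected at most twice. ∎

### Pairs

Let
$$\mathcal Q=\{(\gamma,b)\in\mathcal P\times\mathbf S^2:E(\gamma)b=b\}.$$
The *angle* of a pair is the number $s\in\mathbf R/2\pi\mathbf Z$ such that $E(\gamma)$ is the rotation by $s$ about $b$. Let $\Gamma$ be the great semicircle from $e_3$ through $e_1$ to $-e_3$. For $J=\Gamma$ or $\mathbf S^2$, let $\mathcal Q_J$ consist of the pairs with $b\in J$. Its subset $\{s=0\}$ is $\mathcal C\times J$. A further subscript $\alpha$ means that $\gamma\in\mathcal P_\alpha$.

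**(1.5) Lemma.** *There are isomorphisms*
$$H_{d+3}(\mathcal P,\mathcal P\smallsetminus\mathcal C)\cong H_d(\mathcal C),\qquad H_{d+1}(\mathcal Q_J,\mathcal Q_J\smallsetminus(\mathcal C\times J))\cong H_d(\mathcal C\times J).$$
*They are natural in $J$ and commute with prefixing a closed curve.*

*Proof.* By excision we may restrict $\mathcal P_\alpha$ to paths with $E$ in a small ball $O$ about $I$. Consider the maps
$$\gamma\mapsto\big(\gamma^{E(\gamma)^{-1}},E(\gamma)\big),\qquad(\gamma,g)\mapsto\gamma^g$$
between this space and $\mathcal C\times O$. Each increases $\alpha$ slightly. Both composites are homotopic over $O$ to inclusions, as one sees by shrinking the exponents to $I$. In the direct limit we obtain the homology of $\mathcal C\times(O,O\smallsetminus\{I\})$. The second isomorphism is proved in the same way, with rotations about $b$. ∎

We denote by $\partial\colon H_{d+1}(\mathcal Q_J)\to H_d(\mathcal C\times J)$ the resulting homomorphism. Suppose that near $\{s=0\}$ a cycle is a union of products $z_i\times(-\nu,\nu)$, with $s$ as the second coordinate. Then $\partial$ sends its class to $\sum[z_i]$.

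## 2. Adding Loops

Let
$$X=(\sin\tfrac\alpha2,0,\cos\tfrac\alpha2),\qquad Y=(-\sin\tfrac\alpha2,0,\cos\tfrac\alpha2).$$
Let $\Delta_\alpha$ be the arc of length $\alpha$ joining them, which is the radial projection of $D_\alpha$. The arcs $\Phi(t)\Delta_\alpha$ sweep out what [14] calls the caustic band.

**(2.1) Lemma.** *There are $\alpha_0<\rho$, an even integer $N$ and a curve $\eta\in\mathcal C_{\alpha_0}$ with the following properties. The curves $\eta$, $\eta*\eta$ and $\sigma_N$ are homotopic in $\mathcal C_{\alpha_0}$, and the arcs $\Phi_\eta(t)\Delta_{\alpha_0}$ cover $\mathbf S^2$.*

*Proof.* Fix $\alpha$. The semigroup $E(\mathcal P_\alpha)$ contains all rotations about $X$ and about $Y$, so it is $\mathbf{SO}_3$. Along a great circle, the arcs $\Phi(t)\Delta_\alpha$ cover a disk of radius $\alpha/2$. We can therefore cover $\mathbf S^2$ using a closed curve which visits finitely many suitable frames and runs around a great circle at each.

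By (1.1) and (1.3), this curve is homotopic to some $\sigma_k$. Append further great circles to make $k$ large and even, and apply (1.1) again. The homotopies lie in some $\mathcal C_{\alpha_0}$. ∎

From now on $\alpha\ge\alpha_0$. Define
$$F(\gamma)=\eta*\gamma,\qquad S(\gamma)=\sigma_1*\gamma .$$
These maps preserve $E$, so they also act on pairs. We have $F\circ F\simeq F\simeq S^N$ through maps preserving $E$. Thus $F_*$ is idempotent on the homology of the spaces in §1. We put
$$\bar H_*=\ker F_*=\operatorname{im}(1-F_*).$$
The long exact sequences of these spaces remain exact for $\bar H_*$. Moreover $\bar H_*(\mathcal P)=0$.

**(2.2) Lemma.** *There is a map $\Xi\colon\Omega\mathbf{SO}_3\to\mathcal C$ which maps $H_*(\Omega\mathbf{SO}_3)$ isomorphically onto $F_*H_*(\mathcal C)$. For every loop $\Lambda\colon\mathbf S^1\to\mathcal C$, the loop $F\Lambda$ is null-homotopic.*

*Proof.* Let $\iota\colon\mathcal C\to\Omega\mathbf{SO}_3$ forget the constraints. Since $N$ is even, $\Phi_\eta$ is null-homotopic, so $\iota F\simeq\iota$. For a compact family of loops $\omega\colon[0,1]\to\mathbf{SO}_3$ and large $m$, put
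$$\Theta_m\omega=\eta^{g_1}*\dots*\eta^{g_m},\qquad g_i=\omega(\tfrac{i-1}m)^{-1}\omega(\tfrac im).$$

The path $\eta^g$ is homotopic, with fixed ends and continuously in $g$, to the short geodesic from $I$ to $g$. Hence $\iota\Theta_m$ is homotopic to the inclusion of the family.

Conversely, cut each member of a compact family in $\mathcal C$ into $m$ pieces $\gamma_i$ of equal length. Sliding copies of $\eta$ along the curve deforms $F^m\gamma$ into $\eta*\gamma_1*\dots*\eta*\gamma_m$. Write $\gamma_i=\gamma_i'*\gamma_i''$ and move the cut from the start of $\gamma_i$ to its end. The paths $\eta^{E(\gamma_i')}*\gamma_i''$ then deform $\eta*\gamma_i$ into $\eta^{E(\gamma_i)}$ with fixed ends. Hence $\Theta_m\iota\simeq F^m\simeq F$ on the family. Since the components of $\Omega\mathbf{SO}_3$ are simply connected, the second assertion follows.

Let $\mathcal C_\infty$ be the mapping telescope of $F$. We have shown that $\iota$ extends to a map $\mathcal C_\infty\to\Omega\mathbf{SO}_3$ which is bijective on free homotopy classes from finite complexes. The components on both sides are then simply connected, so this map is a weak equivalence. As $F\circ F\simeq F$, the map $F$ extends to $\mathcal C_\infty\to\mathcal C$, and this extension takes $H_*(\mathcal C_\infty)$ isomorphically onto $F_*H_*(\mathcal C)$. Composing with a homotopy lift $\Omega\mathbf{SO}_3\to\mathcal C_\infty$ gives $\Xi$. ∎

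## 3. Traces and Profiles

The *trace* of a pair $(\gamma,b)$ is the closed curve $u(t)=\Phi(t)^{-1}b$. It satisfies $\dot u=u\times\xi$. A pair in $\mathcal Q_\alpha$ is *regular* if its trace avoids $\Delta_\alpha\cup-\Delta_\alpha$. This is an open condition.

### The flat cylinder

Put $w=\pi-\alpha$. For $u\in\mathbf S^2$, let $x$ and $y$ be its distances to $X$ and $Y$, and set
$$\delta=\det(u,X,Y),\qquad a=\frac{x+y-\alpha}2\in[0,w],\qquad\theta=\frac{\alpha+x-y}2\in[0,\alpha].$$
Up to affine changes, $a$ and $\theta$ are the classical elliptic coordinates with foci $X$ and $Y$. We have $a=0$ exactly on $\Delta_\alpha$ and $a=w$ exactly on $-\Delta_\alpha$. Let $\tau=\theta$ where $\delta\ge0$, and $\tau=2\alpha-\theta$ where $\delta\le0$. Then
$$(\tau,a)\colon\mathbf S^2\smallsetminus(\Delta_\alpha\cup-\Delta_\alpha)\to(\mathbf R/2\alpha\mathbf Z)\times(0,w)$$
is a homeomorphism. The set $\tau=0$ is the part of $\Gamma$ outside the two arcs. The antipodal map is $(\tau,a)\mapsto(\tau+\alpha,w-a)$.

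Let $\psi\in[0,\pi)$ be the angle at $u$ of the triangle $XYu$. The half-angle formulas of spherical trigonometry give
$$\delta^2=4\sin a\,\sin(w-a)\,\sin\theta\,\sin(\alpha-\theta),\qquad\tan^2\frac\psi2=\frac{\sin\theta\,\sin(\alpha-\theta)}{\sin a\,\sin(w-a)} .\tag{1}$$
In particular $\psi=0$ when $\tau\in\alpha\mathbf Z$.

Let $K_k$ be the convex set of 1-Lipschitz functions $f\colon\mathbf R/2k\alpha\mathbf Z\to(0,w)$, with the uniform topology.

**(3.1) Lemma.** *Along the trace of a regular pair, $\tau$ increases strictly, by a total amount $2k\alpha$ with $k\ge1$. As a function of the increment of $\tau$, the coordinate $a$ is an element of $K_k$, called the* profile *of the pair. The profile gives a homeomorphism from the regular pairs in $\mathcal Q_{\Gamma,\alpha}$ onto $\bigsqcup_{k\geq1}K_k$.*

*Proof.* Write $\xi=pX+qY$ with $p,q\ge0$. Differentiating $\langle u,X\rangle$ and $\langle u,Y\rangle$ gives $\dot x=q\delta/\sin x$ and $\dot y=-p\delta/\sin y$. Hence, where $\delta\ne0$,
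$$\dot\tau=\frac{|\delta|}2\Big(\frac q{\sin x}+\frac p{\sin y}\Big),\qquad\dot a=\frac\delta2\Big(\frac q{\sin x}-\frac p{\sin y}\Big).\tag{2}$$
Where $\delta=0$, the vectors $u$ and $\xi$ are independent and orthogonal to $e_2$. So the trace crosses this great circle transversally, in the direction of increasing $\tau$. The first two assertions follow.

Conversely, let $f\in K_k$ and use $\tau$ as the parameter. Equations (2) force
$$q=\frac{\sin x}{|\delta|}\big(1+f'\operatorname{sgn}\delta\big),\qquad p=\frac{\sin y}{|\delta|}\big(1-f'\operatorname{sgn}\delta\big).$$
By (1), these nonnegative functions are bounded by a multiple of the integrable function $(\sin\theta\sin(\alpha-\theta))^{-1/2}$, locally uniformly in $f$. They therefore define a control which depends continuously on $f$ in the weak $L^1$ topology, and whose trace is the graph of $f$. This trace travels a distance at least $\alpha$, at normalized speed at most $\sec\frac\rho2$. So the length exceeds $2\ell$, and the pair lies in $\mathcal Q_{\Gamma,\alpha}$. The profile clearly depends continuously on the pair. ∎

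We identify each $f\in K_k$ with its pair.

### The angle of a regular pair

For a regular pair, $\Phi(t)X$ and $\Phi(t)Y$ avoid $\pm b$. Let $\phi_X(t)$ and $\phi_Y(t)$ be their longitudes about the axis $b$, chosen continuously with $\phi_Y-\phi_X=\psi\operatorname{sgn}\delta$. The real number
$$A=\phi_X(T)-\phi_X(0)$$
is a continuous lift of the angle $s$. It changes sign when $b$ is replaced by $-b$.

A *zigzag* is a piecewise linear function with slopes $\pm1$.

**(3.2) Lemma.** *Let $f,g\in K_k$.*

(a) *If $f\le g$, $f\ne g$ and $f=g$ on $\alpha\mathbf Z$, then $A(f)>A(g)$.*

(b) *If $f$ is a zigzag, then $A(f)$ is the sum of the values $\psi(\tau,f(\tau))$ over its local minima, minus the same sum over its local maxima.*

(c) *If $A(f)=2\pi m$, then the path lies in $\mathcal C^+$ for $k+m$ even, and in $\mathcal C^-$ for $k+m$ odd.*

*Proof.* (a) Let $\omega$ be the angle at $X$ of the triangle $XYu$. The law of cosines and the identity $|\delta|=\sin\alpha\sin x\sin\omega$ give
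$$\dot\phi_X=\frac{q\,\langle u,X\times(Y\times X)\rangle}{\sin^2x}=\frac{q(\cos y-\cos\alpha\cos x)}{\sin^2x}=\frac{\cot\omega}{\sin x}\,|\dot x| .$$
Over each interval $[i\alpha,(i+1)\alpha]$, the two traces are monotone curves in the $(x,y)$-plane with the same endpoints. The trace of $g$ has the larger $y$ for given $x$. For fixed $x$, $\cot\omega$ decreases strictly with $y$. This proves (a).

(b) By (2), the path consists of rotations about $X$ and about $Y$. The longitude of the current center of rotation is constant between switches. At a switch with $\tau\in\alpha\mathbf Z$ it does not jump, since $\psi=0$.

At a local minimum of $f$, the center changes from $X$ to $Y$ if $\delta>0$, and from $Y$ to $X$ if $\delta<0$. In both cases its longitude jumps by $+\psi$. At a local maximum the jump is $-\psi$.

(c) The lift of $\Phi$ to $\mathbf S^3$ ends at $\pm\exp(Ab/2)$, and the sign is constant on the connected space $K_k$. For the pair $(\sigma_k,e_1)\in K_k$ we have $A=0$, and the sign is $(-1)^k$. ∎

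## 4. Grafting

Fix $\alpha<\alpha'<\rho$, and let $\varepsilon$ and $r$ be as in (1.4). Let $\hat{\mathcal Q}$ be the space of pairs $(\gamma,b)\in\hat{\mathcal P}\times\Gamma$ with $E(\gamma)b=b$. The map $r$ sends $\hat{\mathcal Q}$ into $\mathcal Q_{\Gamma,\alpha'}$ and preserves the angle.

Let $\hat\Delta\supset\Delta_\alpha$ be the interior of the radial projection of $\hat D$ to $\mathbf S^2$. Define open subsets of $\hat{\mathcal Q}$ by
$$U_\pm=\{\text{the trace meets }\pm\hat\Delta\},\qquad U=U_+\cup U_-,\qquad V=U_+\cap U_- .$$
By (2.1), $F(\hat{\mathcal Q})\subset V$. A tilde will denote the covering space obtained by choosing a real value of the angle.

Adding $c(t)u(t)$ to a control multiplies $\Phi(t)$ on the left by the rotation about $b$ through $\int_0^tc$. It leaves the trace unchanged and increases the angle by $\int_0^Tc$.

Choose a continuous function $\chi\ge0$ on $\mathbf S^2$ which is positive exactly on $\hat\Delta$. On $U_+$, for any $\lambda\ge0$, we may take
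$$c=\lambda\,\chi(u)\Big/\int_0^T\chi(u)\,dt .$$
The new control lies in the cone over $\hat D$, by convexity, and the length does not decrease. On $U_-$ we do the same for $\lambda\le0$, using $\chi(-u)$. We call this *grafting by $\lambda$*. It is continuous in the pair and in $\lambda$. On $V$ we may graft by any real number.

**(4.1) Lemma.** *The map $F$ is a weak equivalence of each of $U_+$, $U_-$, $U$ and $V$ with itself. The inclusions $V\subset U_\pm$ are weak equivalences. The same holds for the covering spaces. Every map $\varphi$ from a finite complex into one of these spaces is homotopic to $F\varphi$ within it.*

*Proof.* For $\lambda\ge0$, let $O_\lambda^\pm$ be the open set of pairs with $T>\lambda$ and $u(T-\lambda)\in\pm\hat\Delta$. It is preserved by $F$. We claim that $F$ is homotopic to the identity on every finite intersection of such sets.

Let $\lambda$ be the largest index involved, and let $v=\pm u(T-\lambda)\in\hat\Delta$. At time $T-\lambda$, insert a rotation about $v$ through an angle growing from $0$ to $2\pi N$. This multiplies the rest of the path on the left by a rotation about $b$, so the rest of the trace is unchanged. Next move $v$ to $e_3$ inside the convex set $\hat\Delta$; the inserted closed curve becomes $\sigma_N$. Deform it into $\eta$, and slide it to the beginning of the path. The final portion of length $\lambda$ of the trace never changes, which proves the claim.

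If a self-map preserves the members of an open cover and is a weak equivalence on all their finite intersections, then it is a weak equivalence [2, §6.7]. Apply this to the covers of $U_\pm$ and $U$ by the sets $O_\lambda^\pm$, and to the cover of $V$ by the sets $O_\lambda^+\cap O_{\lambda'}^-$. This gives the first assertion.

The map $F\colon U_\pm\to V$ composes with the inclusion, in either order, to a weak equivalence. This gives the second assertion. Both pass to the covering spaces, since $F$ preserves the angle. Finally, $F\varphi\simeq FF\varphi$ and $F$ is injective on homotopy classes, so $\varphi\simeq F\varphi$. ∎

Choose $\mu\in(0,w/2)$ so small that $\{a\le\mu\}\subset\hat\Delta$. Put
$$K_k^+=\{f\in K_k:\min f<\mu\},\qquad K_k^-=\{f\in K_k:\max f>w-\mu\}.$$
The closure of $K_k^\pm$ in $K_k$ lies in $U_\pm$.

## 5. Zigzags

We need the following theorem of Adamaszek and Adams [1]. In a circle of circumference $1$, the nerve of the family of all open arcs of radius $R$ is homotopy equivalent to $\mathbf S^{2l+1}$ whenever
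$$\frac l{2(l+1)}<R\le\frac{l+1}{2(l+2)}\qquad(l=0,1,\dots).$$

**(5.1) Lemma.** *Let $j=\lceil k\alpha/(w-2\mu)\rceil$. Then $K_k^+\cap K_k^-$ is empty if $j=1$, and has the weak homotopy type of $\mathbf S^{2j-3}$ otherwise. The homology of $(K_k,K_k^+\cup K_k^-)$ is $\mathbf Z$ in degree $2j-1$ and zero in all other degrees.*

*Proof.* For a finite set $Z\subset\mathbf R/2k\alpha\mathbf Z$, consider
$$\{f\in K_k^-:f<\mu\text{ on }Z\}.$$
A compact family in this set is joined within it, by line segments, to its pointwise supremum. So the set is empty or weakly contractible. In particular $K_k^-$ is weakly contractible, and by symmetry so is $K_k^+$.

For $Z\neq\emptyset$, the set is nonempty exactly when some point is at distance greater than $w-2\mu$ from $Z$. Passing to the antipode of that point, this says that the open arcs of radius $k\alpha-(w-2\mu)$ centered at the points of $Z$ have a common point.

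The sets with $Z$ a singleton cover $K_k^+\cap K_k^-$. The nerve theorem [3, §4.G] and the theorem above, with $l=j-2$, give the first assertion. The second follows from the Mayer–Vietoris sequence. ∎

### Cocycles

Put $j=j_k$ and $\lambda=k\alpha/j$. Since $\alpha<\rho$, we have $\lambda<w$. For a regular pair in $\mathcal Q_\alpha$ with profile $f\in K_k$, write $g=f-w/2$ and set
$$G_k(f)=\big(g(i\lambda)+g((i+1)\lambda)\big)_{i=1}^{2j-1}\in\mathbf R^{2j-1}.$$
Here $b$ need not lie in $\Gamma$. If $G_k(f)=0$, the values of $g$ at the $2j$ grid points are alternately equal to some number and to its negative. The Lipschitz condition then gives
$$|g|\le\lambda/2<w/2 ,\tag{3}$$
a discrete analogue of the Bohr–Favard inequality.

It follows that the zero set $M_k^\alpha$ of $G_k$ is closed in $\mathcal Q_\alpha$. Pulling back the generator of $H^{2j-1}(\mathbf R^{2j-1},\mathbf R^{2j-1}\smallsetminus\{0\})$ and using excision, we get
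$$c_k^\alpha\in H^{2j-1}(\mathcal Q_\alpha,\mathcal Q_\alpha\smallsetminus M_k^\alpha).$$

The same construction applies on $\mathcal Q_\alpha\times[\alpha,\alpha']$, using the coordinates associated with $\beta\in[\alpha,\alpha']$ on the slice at $\beta$. Indeed, (3) keeps the relevant traces at a uniform distance from $\pm\Delta_\beta$. Thus $c_k^{\alpha'}$ restricts to $c_k^\alpha$, even relative to a subset which misses every $M_k^\beta$. We obtain homomorphisms
$$c_k\colon H_{2j_k-1}(\mathcal Q)\to\mathbf Z .$$
They satisfy $c_kF_*=0$, since no pair in the image of $F$ is regular.

### The simplex of zigzags

For the rest of this section, let $j=j_k$ and assume that
$$(j-1)(w-\mu)<k\alpha<j(w-2\mu).\tag{4}$$
For any finite set of values of $k$, this holds if $\alpha$ is close to $\rho$ and $\mu$ is then taken small. Put $v=w-\mu$ and
$$\Sigma_k=\Big\{(h_1,\dots,h_{2j}):h_i\ge0,\ \sum h_i=jv-k\alpha\Big\}.$$
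By (4), we have $0<\sum h_i<v$.

To $h\in\Sigma_k$ and a *phase* $\tau_1\in\mathbf R$ we associate a zigzag with $2j$ corners $\tau_1<\dots<\tau_{2j}$. Its value at $\tau_i$ is $\frac\mu2+h_i$ for odd $i$, and $w-\frac\mu2-h_i$ for even $i$. The distances between consecutive corners are $v-h_i-h_{i+1}>0$. They add up to $2k\alpha$, so the zigzag belongs to $K_k$.

Any continuous choice of phase gives a map
$$(\Sigma_k,\partial\Sigma_k)\to(K_k,K_k^+\cup K_k^-).$$
Its homology class $[\Sigma_k]$ does not depend on that choice.

**(5.2) Lemma.** *We have $c_k^\alpha[\Sigma_k]=\pm1$. Hence $[\Sigma_k]$ generates the homology in (5.1).*

*Proof.* By (3) and (4), $G_k$ has no zero on $K_k^+\cup K_k^-$. Take the phase $\tau_1=\lambda/2$, and suppose that $G_k$ vanishes at a zigzag of the family.

The values of $g$ at the grid points cannot be $\pm\lambda/2$, because the interval $(0,\lambda)$ contains a corner. So each of the $2j$ open grid intervals contains a corner, and hence exactly one. The corner at $\lambda/2$ gives $g(0)=g(\lambda)$, so $g$ vanishes on the grid. All corners are therefore midpoints, and $h$ is the barycenter of $\Sigma_k$.

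The barycenter is indeed a zero, and $G_k$ is affine in $h$ near it. An affine map between spaces of equal dimension with an isolated zero is invertible. So the degree is $\pm1$. ∎

### Monotone spheres

Let $P$ be a disk of dimension $2j-2$ and let $R>0$, $R\notin2\pi\mathbf Z$. The double of $P\times[-R,R]$ is a $(2j-1)$-sphere. A map from it into a space of pairs is a *monotone sphere* if the angle equals the last coordinate modulo $2\pi$.

The maps $F$ and $r$ take monotone spheres to monotone spheres. For a monotone sphere in $\mathcal Q_\Gamma$, the homomorphism $\partial$ gives the sum of the classes of its level spheres at the multiples of $2\pi$.

**(5.3) Proposition.** *If $j\ge2$, there is a monotone sphere in $\hat{\mathcal Q}$ whose class $\hat e_k$ has the same image as $[\Sigma_k]$ in $H_{2j-1}(\hat{\mathcal Q},U)$.*

*Proof.* Subtracting a constant from a zigzag decreases the odd $h_i$ and increases the even $h_i$ by that constant. It leaves the corners $\tau_i$ fixed. Let $P$ be the projection of $\Sigma_k$ along this direction, a convex polytope of dimension $2j-2$.

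Each fiber is a segment running from $K_k^-$ to $K_k^+$. A fiber of positive length meets the interior of $\Sigma_k$. Hence the fibers over $\partial P$ are single points, and they lie in $K_k^+\cap K_k^-$.

*Step 1: a phase for which $A$ is monotone on every fiber.* The maximum of $h_i$ on a fiber is
$$\hat h_i=h_i+\min\{h_l:l\not\equiv i\bmod2\}.$$
Since $j\geq2$, for $i\ne i'$ the sum $\hat h_i+\hat h_{i'}$ is at most a sum of four distinct coordinates of $h$. It is therefore less than $v$. So the closed sets $\{\hat h_i\ge v/2\}\subset P$ are pairwise disjoint.

The differences $\tau_i-\tau_1$ are functions on $P$. By Tietze's theorem, we may choose the phase as a function on $P$ such that $\tau_i=0$ on $\{\hat h_i\ge v/2\}$ for every $i$.

Now use (3.2b). If $\hat h_i\ge v/2$ on a fiber, the $i$-th corner contributes $0$ throughout it. Otherwise that corner stays below $w/2$ if it is a minimum, and above $w/2$ if it is a maximum. By (1), $\psi$ is nonincreasing in $a$ on $(0,w/2]$ and nondecreasing on $[w/2,w)$. So each corner makes a nondecreasing contribution to $A$ as the zigzag is lowered.

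Parametrizing the fibers, we obtain a map $\Psi\colon P\times[0,1]\to K_k$ representing $\pm[\Sigma_k]$, with $A$ nondecreasing in the last coordinate $t$. Add to the control a small multiple of $u$, proportional to $t$. This is allowed in $\hat{\mathcal Q}$, because $D_\alpha$ is interior to $\hat D$ and the lengths exceed $2\ell$. The traces are unchanged, and the real angle $s(z,t)$ of $\Psi(z,t)$ becomes strictly increasing in $t$.

*Step 2: extending $\Psi$ until its boundary lies in $V$.* The top face of $\Psi$ is a map $(P,\partial P)\to(\tilde U_+,\tilde V)$. By (4.1), it can be deformed within $\tilde U_+$, relative to $\partial P$, into $\tilde V$. Use this deformation to extend $\Psi$ over $P\times[1,2]$. Then graft so as to replace $s(z,t)$ by
$$\max_{1\le t'\le t}s(z,t')+(t-1).$$
The angle is again strictly increasing in $t$. Treat the bottom face in the same way, using $\tilde U_-$ and negative grafts.

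After further grafting at both ends and a change of parameter, we have a map $\Psi$ on $P\times[-R,R]$ whose real angle is the last coordinate. It sends the whole boundary into $\tilde V$. Its class modulo $U$ has not changed.

*Step 3: closing up.* The map $F\Psi$ takes values in $\tilde V$, so the boundary of $F\Psi$ is null-homotopic in $\tilde V$. By (4.1), the boundary of $\Psi$ therefore extends to a map $\Psi'\colon P\times[-R,R]\to\tilde V$. Graft $\Psi'$ so that its angle is the last coordinate; this does not affect the boundary. Together, $\Psi$ and $\Psi'$ form the required sphere. ∎

## 6. The Homology of the Space of Closed Curves

**(6.1) Proposition.** *The group $\bar H_d(\mathcal Q_\Gamma)$ vanishes for even $d$. For $d=2j-1\ge3$, the homomorphisms $c_k$ with $j_k=j$ give an isomorphism*
$$c\colon\bar H_d(\mathcal Q_\Gamma)\to\mathbf Z^{\{k\,:\,j_k=j\}},$$
*and every class in this group is an integer combination of classes of monotone spheres.*

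*Proof.* Let $h\in\bar H_d(\mathcal Q_\Gamma)$, and choose $k_0$ with $2j_{k_0}-1>d$. Take $\alpha$ so close to $\rho$ that $h$ is represented in $\mathcal Q_{\Gamma,\alpha}$ and that (4) holds for $k\le k_0$ and all small $\mu$. Fix $\alpha'\in(\alpha,\rho)$.

By (3) and (1.4), we may take $\varepsilon$ so small that, for $k\le k_0$, the set $r(U)$ misses $M_k^{\alpha'}$ and $U\cap\mathcal Q_\alpha$ misses every $M_k^\beta$ with $\beta\in[\alpha,\alpha']$. Finally choose $\mu$.

Let $\mathcal N\subset U$ be the open set of pairs in $\mathcal Q_{\Gamma,\alpha}$ whose trace meets $\{a<\mu\}\cup\{a>w-\mu\}$. By excision and (3.1),
$$H_d(\mathcal Q_{\Gamma,\alpha},\mathcal N)=\bigoplus_kH_d(K_k,K_k^+\cup K_k^-).$$
By (5.1), the terms with $k>k_0$ vanish. By (5.1) and (5.2), the group is zero for even $d$, and for $d=2j-1$ it has as basis the $[\Sigma_k]$ with $j_k=j$.

Thus, in $H_d(\hat{\mathcal Q})$, our representative of $h$ differs from some sum $\sum m_k\hat e_k$ by a class coming from $U$. The sum is empty for even $d$. By (4.1), $1-F_*$ annihilates classes coming from $U$. Applying $1-F_*$ and then $r_*$, we obtain
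$$h=(1-F_*)h=\sum m_ke_k,\qquad e_k=r_*\hat e_k-r_*F_*\hat e_k .$$

By the choice of $\varepsilon$, the class $r^*c_l^{\alpha'}$ is defined on $(\hat{\mathcal Q},U)$, and it restricts to $c_l^\alpha$ on $(\mathcal Q_{\Gamma,\alpha},\mathcal N)$. Since $F(\hat{\mathcal Q})\subset U$, Lemma (5.2) gives $c_l(e_k)=\pm1$ if $l=k$, and $c_l(e_k)=0$ otherwise.

Hence $c_k(h)=\pm m_k$, and $c$ is injective. The classes $(1-F_*)e_k$ show that $c$ is surjective. ∎

As $\Gamma$ is contractible, we regard $\partial$ on $\mathcal Q_\Gamma$ as taking values in $H_*(\mathcal C)$.

**(6.2) Lemma.** *Let $z$ be a cycle representing $h\in\bar H_d(\mathcal C)$. There is a cycle $\check z$ in $\mathcal Q_\Gamma$, equal to $z\times\Gamma$ plus chains on which $b=\pm e_3$, such that*
$$\partial[\check z]=\pm\big(h+2S_*h+\dots+2S_*^{N-1}h\big).$$
*Consequently $\partial\colon\bar H_{d+1}(\mathcal Q_\Gamma)\to\bar H_d(\mathcal C)$ is surjective.*

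*Proof.* Prefix to $z$ an arc of great circle whose length $\lambda$ grows from $0$ to $2\pi N$. The final frame is the rotation by $\lambda$ about $e_3$. Taking $b=e_3$ and $b=-e_3$, we get two homotopies of pairs, with angles $\lambda$ and $-\lambda$. Attach them to the two ends of $z\times\Gamma$. Both end at $S^Nz$, which bounds in $\mathcal C$ because $S_*^Nh=F_*h=0$. Cap them off with a bounding chain. This defines $\check z$.

To compute $\partial$, replace each pair $(\gamma,b)$ by $(\gamma^g,b)$, where $g$ is a small negative rotation about $b$. The cycle now meets $\{s=0\}$ only along the two homotopies. The first contributes $h,S_*h,\dots,S_*^{N-1}h$, and the second contributes $S_*h,\dots,S_*^Nh$. All signs agree, because the angle increases as we pass from one cap to the other. This proves the formula.

The operator $S_*$ preserves $\bar H_d(\mathcal C)$ and is nilpotent there. So the right side of the formula is an automorphism of this group, applied to $h$. The class $(1-F_*)[\check z]\in\bar H_{d+1}(\mathcal Q_\Gamma)$ has the same image under $\partial$ as $[\check z]$, and surjectivity follows. ∎

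**(6.3) Proposition.** *The group $\bar H_d(\mathcal C)$ vanishes for odd $d$. For $d=2j-2\ge2$, the group $\bar H_d(\mathcal C^\pm)$ is free of rank*
$$\#\{k:\ j_k=j,\ (-1)^k=\pm1\},$$
*and each of its elements is a sum of classes represented by maps of $\mathbf S^d$.*

*Proof.* The first assertion follows from (6.1) and (6.2). Let $d=2j-2\ge2$. By the same results, every element of $\bar H_d(\mathcal C)$ is a sum of classes of level spheres of monotone spheres.

*Injectivity of $\partial$.* A rotation other than $I$ fixes exactly two unit vectors. So $\mathcal Q\smallsetminus(\mathcal C\times\mathbf S^2)$ is a double cover of $\mathcal P\smallsetminus\mathcal C$. The direction of the imaginary part of the lifted final frame in $\mathbf S^3$ is a section of this cover, and it is preserved by $F$ since $N$ is even. The cover thus consists of two copies of $\mathcal P\smallsetminus\mathcal C$. From $\bar H_*(\mathcal P)=0$ and (1.5) we get
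$$\bar H_{d+1}(\mathcal P\smallsetminus\mathcal C)\cong\bar H_{d+2}(\mathcal P,\mathcal P\smallsetminus\mathcal C)\cong\bar H_{d-1}(\mathcal C)=0 .$$
By the exact sequence of a pair, $\partial$ is injective on $\bar H_{d+1}(\mathcal Q)$.

Now suppose that $h\in\bar H_{d+1}(\mathcal Q_\Gamma)$ and $\partial h=0$. Then $h$ maps to zero in $\bar H_{d+1}(\mathcal Q)$. The $c_k$ are defined on all of $\mathcal Q$, so $c(h)=0$, and $h=0$ by (6.1). Therefore
$$c\,\partial^{-1}\colon\bar H_d(\mathcal C)\to\mathbf Z^{\{k\,:\,j_k=j\}}$$
is an isomorphism.

*Parity.* Let $z$ represent $h\in\bar H_d(\mathcal C^\pm)$, and take $\alpha$ such that $\check z$ lies in $\mathcal Q_\alpha$. By (6.2), we have $c_k\partial^{-1}h\equiv c_k[\check z]$ modulo $2$. Pairs with $b=\pm e_3$ are not regular. So $c_k[\check z]$ is the value of $c_k^\alpha$ on the relative cycle $z\times\Gamma$ in $\mathcal C_\alpha\times(\mathbf S^2,\{\pm e_3\})$.

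On $\mathcal C_\alpha\times\mathbf S^2$, the function $m=A/2\pi$ is a locally constant integer on regular pairs. It splits $M_k^\alpha$ into closed pieces, and splits $c_k^\alpha$ into a locally finite sum of classes $c_{k,m}$.

The map $b\mapsto-b$ changes $m$ into $-m$ and $G_k$ into $-G_k$. It carries $\Gamma$ to an arc homotopic, with fixed ends, to the reverse of $\Gamma$. Hence $c_{k,m}$ and $c_{k,-m}$ take the same value on $z\times\Gamma$, up to sign. Modulo $2$, only $c_{k,0}$ contributes. By (3.2c), it contributes only if $(-1)^k=\pm1$.

Thus, modulo $2$, the isomorphism $c\,\partial^{-1}$ sends $\bar H_d(\mathcal C^+)$ into the coordinates with even $k$, and $\bar H_d(\mathcal C^-)$ into those with odd $k$. The stated ranks follow. ∎

## 7. The Fundamental Group

We keep the notation of §4, and do not assume (4). For fixed $k$ and $m\in\mathbf Z$, let $Y_m\subset K_k$ be the set
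$$Y_m=\{A=2\pi m\}\cup\big(K_k^+\cap\{A\le2\pi m\}\big)\cup\big(K_k^-\cap\{A\ge2\pi m\}\big).$$
Grafting by $2\pi m-A$ defines a continuous map $Y_m\to\hat{\mathcal C}\times\Gamma$. It is the inclusion on $\{A=2\pi m\}$, and it sends $K_k^+\cap K_k^-\subset Y_m$ into $V$.

**(7.1) Lemma.** *The space $Y_0$ is contractible. The space $Y_m\cap K_k^+$ is simply connected for $m>0$, and $Y_m\cap K_k^-$ is simply connected for $m<0$.*

*Proof.* Let $Z\subset\mathbf R/2k\alpha\mathbf Z$ be finite. For $f\in K_k$, let $\bar f$ be the largest 1-Lipschitz function which agrees with $f$ on $Z\cup\alpha\mathbf Z$. It is a zigzag whose local minima lie in that set. Put
$$f^\sharp=\min\big(\bar f,\ \max(f,w-\tfrac\mu2)\big)\in K_k .$$
Then $f^\sharp$ depends continuously on $f$, and $f\le f^\sharp$ with equality on $Z\cup\alpha\mathbf Z$. By (3.2a), $A$ decreases strictly along the segment from $f$ to $f^\sharp$, unless the two coincide. If $f^\sharp\ne\bar f$, then $f^\sharp\in K_k^-$. So, by (3.2b),
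$$f^\sharp\in K_k^-\qquad\text{or}\qquad A(f^\sharp)\le\pi\cdot\#(Z\smallsetminus\alpha\mathbf Z).\tag{5}$$
There is a symmetric construction $f^\flat\le f$, with all inequalities reversed.

*The case $m=0$.* Take $Z=\emptyset$. If $A(f)\ge0$, let $\varpi(f)$ be the unique point of the segment $[f,f^\sharp]$ at which $A=\max(0,A(f^\sharp))$. If $A(f)\le0$, define $\varpi(f)$ symmetrically, using $f^\flat$.

The map $\varpi$ is continuous, and by (5) it takes $K_k$ into $Y_0$. For $f\in Y_0$, the segment from $f$ to $\varpi(f)$ stays in $Y_0$. So the identity of $Y_0$ factors, up to homotopy, through the convex set $K_k$.

*The case $m>0$.* Cover $Y_m\cap K_k^+$ by the open sets
$$W_\tau=\{f\in Y_m:f(\tau)<\mu\}.$$
Let $Z$ be nonempty, with at most two points outside $\alpha\mathbf Z$. By (5), the map $f\mapsto f^\sharp$ takes the convex set $\{f\in K_k:f<\mu\text{ on }Z\}$ into $\bigcap_{\tau\in Z}W_\tau$. If $f$ is already in this intersection, so is the whole segment $[f,f^\sharp]$. Hence the intersection is contractible.

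This applies to all sets $W_\tau$, $W_\tau\cap W_{\tau'}$ and $W_0\cap W_\tau\cap W_{\tau'}$. Given a loop, subdivide it into paths in sets $W_\tau$. Move each subdivision point into $W_0$, within the relevant double intersection. Each path can then be deformed into $W_0$ within its $W_\tau$. Since $W_0$ is contractible and meets every $W_\tau$, the space is simply connected.

The case $m<0$ is symmetric. ∎

**(7.2) Proposition.** *Every component of $\mathcal C$ is simply connected.*

*Proof.* Let $\Lambda\colon\mathbf S^1\to\mathcal C_\alpha$ be a loop, and choose $\alpha'$, $\varepsilon$ and $\mu$ as in §4. On the regular pairs of $\mathcal C_\alpha\times\Gamma$, the integers $k$ and $m=A/2\pi$ are locally constant. Define open subsets of $\mathcal C_\alpha\times\Gamma$ by
$$\begin{aligned}
\mathcal N_+&=\{\text{the trace meets }\{a<\mu\}\},& B_+&=\mathcal N_+\cup\{\text{regular pairs with }m\le0\},\\
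\mathcal N_-&=\{\text{the trace meets }\{a>w-\mu\}\},& B_-&=\mathcal N_-\cup\{\text{regular pairs with }m\ge0\}.
\end{aligned}$$
The sets $B_+$ and $B_-$ cover $\mathcal C_\alpha\times\Gamma$, and $B_\pm$ contains $\mathcal C_\alpha\times\{\pm e_3\}$.

Pull them back to the annulus $\mathbf S^1\times\Gamma$. Choose a smooth function on the annulus which equals $1$ where $b=e_3$ and outside $B_-$, and equals $-1$ where $b=-e_3$ and outside $B_+$. A regular level between $-1$ and $1$ separates the two boundary circles, so it contains an essential simple closed curve. This gives a loop $\Lambda'$ in $B_+\cap B_-$ whose projection to $\mathcal C_\alpha$ is homotopic to $\Lambda$.

The set $B_+\cap B_-$ is the union of $\mathcal N_+\cap\mathcal N_-\subset V$ and the following disjoint open sets of regular pairs:

- $K_k\cap\{A=0\}$;
- $K_k^+\cap\{A=2\pi m\}$, for $m>0$;
- $K_k^-\cap\{A=2\pi m\}$, for $m<0$.

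By (7.1), the inclusion of each of them into $\hat{\mathcal C}\times\Gamma$ extends over a simply connected space containing $K_k^+\cap K_k^-$. By (5.1), the latter set is empty or path-connected.

If $\Lambda'$ lies in one of the listed sets, it is null-homotopic in $\hat{\mathcal C}\times\Gamma$. Applying $r$ shows that $\Lambda$ is null-homotopic in $\mathcal C$.

Otherwise $\Lambda'$ is a concatenation of paths in $V$ and paths in the listed sets with endpoints in $K_k^+\cap K_k^-$. Each path of the second kind can be deformed into $V$ within $\hat{\mathcal C}\times\Gamma$, keeping its endpoints. We obtain a loop $\Lambda''$ in $V$ with angle $0$.

By (4.1), $\Lambda''\simeq F\Lambda''$ in $\tilde V$. By grafting, we can keep the angle equal to $0$ during this homotopy. Hence $\Lambda\simeq F\Lambda$ in $\hat{\mathcal C}$, and applying $r$ gives the same in $\mathcal C$. By (2.2), $\Lambda$ is null-homotopic. ∎

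## 8. Proofs of the Main Theorems

*Proof of (0.1).* Let $i\in\{n-1,n\}$, and let $\mathcal C(i)$ be the component of $\mathcal C$ containing $\sigma_i$. It lies in $\mathcal C^\pm$, where $\pm1=(-1)^i$. By (1.1) and (1.3), all other components of $\mathcal C^\pm$ are weakly contractible, and $F(\mathcal C^\pm)\subset\mathcal C(i)$.

By (2.2), one of the two components of $\Omega\mathbf{SO}_3$ is mapped by $\Xi$ into $\mathcal C(i)$. This component is homotopy equivalent to $\Omega\mathbf S^3$, and for $d>0$ we have
$$H_d(\mathcal C(i))=\Xi_*H_d(\Omega\mathbf S^3)\oplus\bar H_d(\mathcal C^\pm),$$
with $\Xi_*$ injective.

The integers $k$ with $j_k\ge2$ and $(-1)^k=(-1)^i$ are $i,i+2,i+4,\dots$. By (6.3), the second summand has a basis with one element of degree $d_k$ for each such $k$. Each basis element lies in the image of the Hurewicz homomorphism, so it is represented by a based map $\mathbf S^{d_k}\to\mathcal C(i)$. These maps and $\Xi$ define
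$$\Omega\mathbf S^3\vee\mathbf S^{d_i}\vee\mathbf S^{d_{i+2}}\vee\cdots\longrightarrow\mathcal C(i).$$
This map is an isomorphism on homology. Both spaces are simply connected, the second by (7.2), so it is a weak equivalence by Whitehead's theorem [3]. The theorem now follows from (1.1) and (1.3). ∎

*Proof of (0.2).* For $\rho=\pi$, the formula follows from Smale's theorem. Let $\rho<\pi$. We have $j_k\le j$ exactly when $k\le j\pi/\rho-j$. So the number of $k$ with $d_k=2i$ is
$$\lfloor(i+1)\pi/\rho\rfloor-\lfloor i\pi/\rho\rfloor-1 .$$
For $i=0$ this counts the components homotopy equivalent to $\mathbf{SO}_3$. The two copies of $\Omega\mathbf S^3$ contribute $2$ in each even degree. The factor $\mathbf{SO}_3$ has the rational homology of $\mathbf S^3$, so it does not change the even Betti numbers. This proves the formula.

The averages of the first $m$ even Betti numbers tend to $1+\pi/\rho$ as $m\to\infty$. Hence the homotopy type determines $\rho$. The converse is contained in (1.1). ∎
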